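\documentclass[english]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[A short proof of noise-induced stabilization in a CRN]{A short proof of noise-induced stabilization in a chemical reaction network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agazzi and Laurence found a reaction network with two species whose mass action equations blow up in finite time, although the associated Markov chain is positive recurrent. We give a short proof of their theorem. The single function
$3\log(x_1+x_2)-\log\big((x_1-x_2)^2+3(x_1+x_2)\big)$
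satisfies Foster's criterion, and checking this takes one Taylor expansion and one completed square. After a linear change of coordinates, the same computation covers all positive rate constants.
\end{abstract}

\maketitle

\section{Introduction}

Mass action kinetics attaches two models to a chemical reaction network: a polynomial differential equation and a continuous time Markov chain. The first approximates the second in large volume and over bounded time intervals \cite{Kurtz}, but this does not decide whether the chain has a stationary distribution. For weakly reversible networks, recent preprints establish positive recurrence from the reaction graph alone \cite{AACLM,CC,Peng}. Outside this class the chain can be positive recurrent even when the differential equation blows up. An example with specially chosen rate constants is given in \cite[Example~4]{ACKK}. Agazzi and Laurence \cite{AL25} found one in which fluctuations push the chain off an explosive trajectory, as happens for the planar diffusions of \cite{AKM,HM}.

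The proof in \cite{AL25} glues together three local energy functions. Near the explosive trajectory it obtains dissipation at a stopping time, by means of a time change, an auxiliary chain, an Ornstein--Uhlenbeck limit, exit time estimates and two couplings. The same authors have since given stability criteria in the bulk for a large class of planar networks \cite{AL26}. That work also uses scaling limits and gluing, and it needs separate boundary estimates to yield positive recurrence.

\subsection*{Contributions}
We prove the theorem of \cite{AL25} with one explicit function whose drift is negative at every state outside a finite set. No stopping time, limit process, coupling or gluing is needed, and the only result we quote is Foster's criterion. We also give a proof for arbitrary rate constants. This generality is asserted in \cite{AL25}, where the proof is written for constants equal to $1$.

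Our function comes from theirs. With $r=x_1+x_2$ and $d=x_1-x_2$, they use $r^3/\max(|d|,\beta\sqrt r)^2$ in a cone around the diagonal. Thus the coordinates, the ratio $r^3/d^2$ and the scale $|d|\approx\sqrt r$ are all taken from \cite{AL25}. Similar ratios of linear forms were used earlier as supermartingales for urns with removals, in the region where $d^2/r$ is large, by Popov, Shcherbakov and Volkov \cite{PSV}. Passing to the logarithm of a Lyapunov function is a standard device, see \cite{MPW}. What we add is that, once the maximum is replaced by the sum $d^2+3r$ and the logarithm is taken, the drift is negative both on the diagonal and up to the axes.

\subsection*{Setup and main result}
The network of \cite{AL25} is
\begin{equation}\label{CRN}
\begin{gathered}
3S_1+2S_2\to 5S_1+S_2,\qquad 2S_1+3S_2\to S_1+5S_2,\\
4S_1\to\emptyset,\qquad 4S_2\to\emptyset,\qquad \emptyset\to S_1+S_2 .
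\end{gathered}
\end{equation}
We number the reactions from $1$ to $5$ in this order. Reactions $1$ and $2$ are \emph{autocatalytic}, and reactions $3$ and $4$ are \emph{degradations}. The jump vectors are
\[
\xi_1=(2,-1),\quad \xi_2=(-1,2),\quad \xi_3=(-4,0),\quad \xi_4=(0,-4),\quad \xi_5=(1,1).
\]
Write $\N=\{0,1,\dots\}$, $y^{(k)}=y(y-1)\cdots(y-k+1)$ and $\Delta_if(x)=f(x+\xi_i)-f(x)$. The first two reactions have rates $x_1^{(3)}x_2^{(2)}$ and $x_1^{(2)}x_2^{(3)}$, which share the factor
\[
m=x_1^{(2)}x_2^{(2)}\geq 0 .
\]
The molecule counts therefore form a Markov chain $(X(t))$ on $\N^2$ with generator
\begin{equation}\label{Gen}
\cL f=m\big[(x_1-2)\Delta_1f+(x_2-2)\Delta_2f\big]+x_1^{(4)}\Delta_3f+x_2^{(4)}\Delta_4f+\Delta_5f .
\end{equation}

\begin{remark}
As observed in \cite{AL25}, the deterministic model leaves the diagonal invariant and reduces there to $\dot u=u^5-4u^4+1$. It blows up in finite time if $u(0)>4$.
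\end{remark}

\begin{theorem}[Agazzi--Laurence \cite{AL25}]\label{Main}
The chain $(X(t))$ is irreducible, non-explosive and positive recurrent.
\end{theorem}

Section~\ref{SecStructure} defines the energy function and deduces the theorem from two drift estimates, which are proved in Sections~\ref{SecAuto} and~\ref{SecDeg}. Section~\ref{SecRates} treats arbitrary rate constants.

\section{Structure of the proof}\label{SecStructure}

\subsection{Foster's criterion}
We use the classical criterion in the following form, see \cite[Theorems~2.1 and~4.2]{MT}.

\begin{proposition}\label{Foster}
Let $\cL$ be the generator of an irreducible continuous time Markov chain on $\N^2$ with finitely many transitions out of each state. Suppose that $V:\N^2\to\R$ tends to $+\infty$ at infinity and that $\cL V\leq-1$ outside a finite set. Then the chain is non-explosive and positive recurrent.
\end{proposition}

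Our chain is irreducible. Indeed, given $x,y\in\N^2$, choose $k\in\{0,1,2,3\}$ so that the two coordinates of $x+k\xi_1-y$ are congruent modulo $4$. There are then arbitrarily large $n$ with $x+n\xi_5+k\xi_1\in y+4\N^2$. Starting from $x$, fire reaction~$5$ $n$ times and reaction~$1$ $k$ times, then descend to $y$ by degradations.

\subsection{Definition of the energy function}
Set
\begin{equation}\label{DefV}
r=x_1+x_2,\qquad d=x_1-x_2,\qquad q=d^2+3r,\qquad V=\log\frac{r^3}{q},
\end{equation}
and $V(0)=0$. On $\N^2\setminus\{0\}$ we have $q\leq4r^2$, so $V\geq\log(r/4)$ tends to infinity. Formula \eqref{DefV} makes sense on the whole half-plane $\{r>0\}$, so all five increments $\Delta_iV$ are defined when $r>4$.

From now on $r$ is large, and the constants in $O(\cdot)$ do not depend on $x\in\N^2$.

\begin{lemma}\label{Taylor}
If reaction $i$ changes $(r,d)$ by $(a,b)$, then
\begin{equation}\label{Incr}
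\Delta_iV=\frac{3a}{r}-\frac{2bd+b^2+3a}{q}+\frac{2b^2d^2}{q^2}+O(r^{-3/2}).
\end{equation}
In particular, $\Delta_iV=O(r^{-1/2})$.
\end{lemma}

\begin{proof}
We have $\Delta_iV=3\log(1+a/r)-\log(1+h)$ with $h=(2bd+b^2+3a)/q$. Since $1/q=O(r^{-1})$ and $|d|/q\leq q^{-1/2}=O(r^{-1/2})$,
\[
h=\frac{2bd}{q}+O(r^{-1})=O(r^{-1/2}),\qquad \frac{h^2}{2}=\frac{2b^2d^2}{q^2}+O(r^{-3/2}).
\]
Now use $\log(1+h)=h-h^2/2+O(|h|^3)$ and $\log(1+a/r)=a/r+O(r^{-2})$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}
The first estimate says that the two autocatalytic reactions together dissipate $V$.

\begin{proposition}\label{PropAuto}
For large $r$,
\[
(x_1-2)\Delta_1V+(x_2-2)\Delta_2V\leq-\tfrac13+O(r^{-1/2}).
\]
\end{proposition}

The second says that each degradation dissipates $V$, up to an error that is small compared with $m$.

\begin{proposition}\label{PropDeg}
For large $r$,
\[
x_1^{(4)}\Delta_3V\leq-\frac{x_1^{(4)}}{r}+O(mr^{-1/2}),\qquad
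x_2^{(4)}\Delta_4V\leq-\frac{x_2^{(4)}}{r}+O(mr^{-1/2}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Main}]
Inserting both propositions and $\Delta_5V=O(r^{-1/2})$ into \eqref{Gen} gives
\[
\cL V\leq m\Big(-\frac13+O(r^{-1/2})\Big)-\frac{x_1^{(4)}+x_2^{(4)}}{r}+O(r^{-1/2}).
\]
For large $r$ the first term is nonpositive. One of $x_1,x_2$ is at least $r/2$, so $x_1^{(4)}+x_2^{(4)}\geq(r/2-3)^4$. Hence $\cL V\leq-r^3/20\leq-1$ outside a finite set, and Proposition~\ref{Foster} applies.
\end{proof}

\section{The autocatalytic reactions}\label{SecAuto}

\begin{proof}[Proof of Proposition~\ref{PropAuto}]
Replacing the weights $x_i-2$ by $x_i$ costs $O(r^{-1/2})$, by Lemma~\ref{Taylor}. Reactions $1$ and $2$ have $(a,b)=(1,3)$ and $(1,-3)$, so \eqref{Incr} gives
\[
x_1\Delta_1V+x_2\Delta_2V=3-\frac{6d^2+12r}{q}+\frac{18rd^2}{q^2}+O(r^{-1/2}).
\]
Put $w=d^2/q$, so that $3r/q=1-w$. The main term equals
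\begin{equation}\label{Square}
3-6w-4(1-w)+6w(1-w)=-\frac13-6\Big(w-\frac13\Big)^2,
\end{equation}
which is at most $-1/3$.
\end{proof}

\begin{remark}
The noise enters through the terms in $b^2$ of \eqref{Incr}. Without them the main term would be $+2$ on the diagonal instead of $-1$, in agreement with the deterministic blow-up. The logarithm also matters. For $r^3/q$ itself, the relative increments give the left side of \eqref{Square} with $6w(1-w)$ doubled, and this is positive at $w=1/2$.
\end{remark}

\section{The degradation reactions}\label{SecDeg}

\begin{proof}[Proof of Proposition~\ref{PropDeg}]
By symmetry it suffices to treat reaction~$3$, for which $(a,b)=(-4,-4)$.

If $d\leq4r/5$, then $x_2\geq r/10$, so $x_1^{(4)}\leq x_1^{(2)}r^2=O(m)$. The claim follows because $\Delta_3V+1/r=O(r^{-1/2})$.

If $d>4r/5$, then $d/q\leq1/d\leq5/(4r)$ and $d^2/q^2\leq1/q=O(r^{-2})$. For large $r$, \eqref{Incr} then gives
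\[
\Delta_3V=-\frac{12}{r}+\frac{8d}{q}+O(r^{-3/2})\leq-\frac2r+O(r^{-3/2})\leq-\frac1r .\qedhere
\]
\end{proof}

The proof of Theorem~\ref{Main} is now complete.

\section{Arbitrary rate constants}\label{SecRates}

\begin{theorem}\label{General}
Theorem~\ref{Main} remains true if the rate of reaction $i$ is multiplied by $\kappa_i$, for any $\kappa_1,\dots,\kappa_5>0$.
\end{theorem}

As is usual for urn models (see \cite{PSV}), we take for $r$ and $d$ the eigenvectors of the mean drift. Constants in $O(\cdot)$ may now depend on the $\kappa_i$.

\begin{proof}
\emph{Coordinates.} For a linear form $\ell$ on $\R^2$, let $G\ell=\kappa_1x_1\ell(\xi_1)+\kappa_2x_2\ell(\xi_2)$. The form $\ell=x_1+tx_2$ satisfies $G\ell=\kappa_1(2-t)\ell$ exactly when
\[
\kappa_1t(t-2)+\kappa_2(2t-1)=0 .
\]
This convex quadratic is negative at $0$ and positive at $2$, so it has roots $\alpha\in(0,2)$ and $-\beta<0$. Redefine
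\[
r=x_1+\alpha x_2,\qquad d=x_1-\beta x_2 .
\]
Then $Gr=\mu r$ and $Gd=\lambda d$, where $0<\mu=\kappa_1(2-\alpha)<\lambda=\kappa_1(2+\beta)$. The map $G$ has trace $2(\kappa_1+\kappa_2)$ and determinant $3\kappa_1\kappa_2$. Hence
\[
(\lambda-3\mu)(3\lambda-\mu)=3(\lambda+\mu)^2-16\lambda\mu=12(\kappa_1-\kappa_2)^2\geq0,
\]
and so $\lambda\geq3\mu$.

\emph{Energy function.} Since $r$ and $d$ span the linear forms, we can define $c,c'\in\R$ by
\[
\sigma:=\kappa_1x_1d(\xi_1)^2+\kappa_2x_2d(\xi_2)^2=3\mu c\,r+c'd .
\]
Evaluating at $x=(\beta,1)$ shows that $c>0$. Set $q=d^2+cr$ and $V=\log(r^3/q)$, with $V(0)=0$. On $\N^2$, $r$ is comparable to $x_1+x_2$ and $q=O(r^2)$, so $V$ tends to infinity. Lemma~\ref{Taylor} and its proof hold with $2bd+b^2+ca$ in place of $2bd+b^2+3a$.

\emph{Autocatalytic reactions.} With $w=d^2/q\in[0,1]$ we have $cr/q=1-w$ and $\sigma/q=3\mu(1-w)+O(r^{-1/2})$. Therefore
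\begin{align*}
\sum_{i=1}^2\kappa_i(x_i-2)\Delta_iV
&=3\mu-\frac{2\lambda d^2+\sigma+c\mu r}{q}+\frac{2\sigma d^2}{q^2}+O(r^{-1/2})\\
&=3\mu-2\lambda w-4\mu(1-w)+6\mu w(1-w)+O(r^{-1/2}).
\end{align*}
By $\lambda\geq3\mu$ and \eqref{Square}, this is at most $-\mu/3+O(r^{-1/2})$.

\emph{Degradations.} Reaction $3$ still has $(a,b)=(-4,-4)$. If $d>4r/5$, then $\Delta_3V\leq-1/r$ for large $r$, exactly as in Section~\ref{SecDeg}. Otherwise $(\alpha+\beta)x_2=r-d\geq r/5$, so $x_1^{(4)}=O(m)$.

Reaction $4$ has $(a,b)=(-4\alpha,4\beta)$. If $-d/\beta>4r/(5\alpha)$, then for large $r$
\[
\Delta_4V=-\frac{12\alpha}{r}+\frac{8\beta|d|}{q}+O(r^{-3/2})\leq-\frac{2\alpha}{r}+O(r^{-3/2})\leq-\frac{\alpha}{r}.
\]
Otherwise $(1/\alpha+1/\beta)x_1=r/\alpha+d/\beta\geq r/(5\alpha)$, so $x_2^{(4)}=O(m)$.

\emph{Conclusion.} Since every increment is $O(r^{-1/2})$, in all cases
\[
\cL V\leq m\Big(-\frac{\mu}{3}+O(r^{-1/2})\Big)-\frac{\kappa_3x_1^{(4)}+\alpha\kappa_4x_2^{(4)}}{r}+O(r^{-1/2}).
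\]
The right side tends to $-\infty$ as $r\to\infty$. Irreducibility does not depend on the $\kappa_i$, so Proposition~\ref{Foster} applies.
\end{proof}

\end{document}
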